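\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Chas-Sullivan product of symmetric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupper and Stegemeyer proved that every closed geodesic of a compact symmetric space gives a non-nilpotent class in the mod $2$ Chas-Sullivan algebra, whose powers belong to the iterates of the geodesic. We derive their theorem from a single formula for transverse intersections. Intersecting Ziller's cycles with the figure-eight space computes the products, and intersecting them with the stable manifolds of the energy shows that the products are non-zero. Ziller's computation of the loop space homology is not assumed.
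\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homology of the free loop space $\Lambda M$ of a closed $n$-manifold $M$ carries a product $\wedge$ of degree $-n$, discovered by Chas and Sullivan \cite{CS}. Two families of loops are multiplied by selecting the pairs with a common basepoint and running through one loop after the other. A companion operation, the \textit{string topology coproduct}, splits loops where they return to their basepoint, see \cite{GH} and \cite{HW}.

Morse theory builds $\HH_*(\Lambda M)$ out of closed geodesics, and one may ask whether Chas-Sullivan powers reflect their iteration. Goresky and Hingston \cite{GH} showed that they do on spheres and projective spaces. We refer to \cite{COS} for recent computations in this rank one case.

For compact symmetric spaces of any rank, Ziller \cite{Zi} found the additive structure of $\HH_*(\Lambda M;\ZZ_2)$, building on work of Bott and Samelson \cite{BS}. To the critical manifold $\Sigma_c$ of a closed geodesic $c$ he attached a closed manifold $\Gamma_c$ with maps $p_c\colon\Gamma_c\to\Sigma_c$ and $f_c\colon\Gamma_c\to\Lambda M$. With $(p_c)_!$ denoting the Gysin map, put
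$$\Phi_c=(f_c)_*\circ(p_c)_!\colon \HH_*(\Sigma_c)\to\HH_{*+\ind(c)}(\Lambda M),\qquad \Theta_c=\Phi_c[\Sigma_c]=(f_c)_*[\Gamma_c].$$
The image of $\Phi_c$ is the \textit{homology generated by} $\Sigma_c$. The purpose of this article is a short proof of the main theorem of Kupper and Stegemeyer \cite[Theorem 5.7]{KS}.

\begin{thm}[Theorem \ref{thm_main}]
Let $c$ be a closed geodesic in a compact symmetric space $M$, and use $\ZZ_2$-coefficients. Then $\Theta_c$ is non-nilpotent, and for all $m,k\geq1$ we have
$$\Theta_{c^m}\wedge\Theta_{c^k}=\Theta_{c^{m+k}}.$$
Multiplication by $\Theta_c$ maps $\im\Phi_{c^m}$ isomorphically onto $\im\Phi_{c^{m+1}}$. In rank at least two, the prime closed geodesics give infinitely many such classes. Such classes also exist for closed manifolds homotopy equivalent to $M$.
\end{thm}

The proof in \cite{KS} takes Ziller's theorem as input and works with completing manifolds. It obtains the isomorphism statement through a comparison with the intersection product of $\Sigma_c$, in a diagram of Gysin maps which commutes only on a direct summand.

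We instead apply one standard formula, Lemma \ref{lem_int}, twice. An element of $\Gamma_c$ is viewed as a list of geodesics. Intersection with the figure-eight space then joins two lists, which gives all the products at once. For the non-vanishing, we note that the energy is constant on $\Gamma_c$. Its Hessian therefore vanishes on $\Gamma_c$, and this forces $\Gamma_c$ to be transverse to the stable manifold of $\Sigma_c$. No root systems, index iteration formulas or deformations of the cycles are needed. We quote only standard facts on Thom classes, Morse theory and symmetric spaces, and, for the last sentence of the theorem, the homotopy invariance of the product.

Most ingredients have a history. Lemma \ref{lem_jacobi}(1) is the variational completeness of Bott and Samelson, to whom the idea of proving perfectness with explicit cycles is also due. Lemma \ref{lem_jacobi}(2) and Proposition \ref{prop_nonzero}(2) are results of Ziller, which we reprove. Filtering by stable manifolds follows Atiyah and Bott \cite{AB}, and the description by lists is modelled on Magyar's description of Bott-Samelson varieties \cite{Ma}. The fibre product decomposition in Lemma \ref{lem_join} is \cite[Lemma 5.1]{KS}, with a rank one precursor in \cite[Section 6]{Oa}. Our contribution is the reduction of the whole theorem to the two transverse intersections.

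The same description of the cycles gives quick proofs of the two vanishing theorems for the coproduct in \cite{KS}. They play no role in the proof of the main theorem.

This article is organized as follows. Section \ref{sec_int} contains the intersection formula and Section \ref{sec_geo} the facts we need about geodesics. In Section \ref{sec_cycles} we construct Ziller's cycles and show that their classes are non-zero. The main theorem is proved in Section \ref{sec_product}, and the coproduct is treated in Section \ref{sec_coproduct}.

\section{Intersections and the Chas-Sullivan product}\label{sec_int}

In this section we fix notation and record the intersection formula. All homology and cohomology has coefficients in $\ZZ_2$. We write $\Lambda=\Lambda M$ for the Hilbert manifold of $H^1$-loops $\RR/\ZZ\to M$, and $E$ for the energy.

Let $Y$ be a Hilbert manifold and $Z\subseteq Y$ a submanifold of finite codimension $\lambda$ which is closed as a subset. Choose a tubular neighborhood $U$ with retraction $r\colon U\to Z$ and Thom class $\tau$. Excision and the Thom isomorphism $r_*(\tau\cap\,\cdot\,)$ define the \textit{intersection map}
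$$\iota_Z\colon \HH_i(Y)\longrightarrow\HH_i(Y,Y\smallsetminus Z)\xrightarrow{\ \cong\ }\HH_{i-\lambda}(Z).$$
For $Y=\Lambda\times\Lambda$, take for $Z$ the figure-eight space $\Lambda\times_M\Lambda$ of pairs with equal basepoints. The \textit{Chas-Sullivan product} is
$$x\wedge y=\mathrm{concat}_*\,\iota_{\Lambda\times_M\Lambda}(x\times y),$$
where the concatenation may be made at any fixed time in $(0,1)$.

For a closed manifold $A$, a smooth map $h\colon A\to Y$ and $\xi\in\HH^*(A)$, we abbreviate
$$\langle A,\xi\rangle=h_*(\xi\cap[A])\in\HH_*(Y).$$

\begin{lemma}\label{lem_int}
If $h$ is transverse to $Z$ and $C=h^{-1}(Z)$, then $\iota_Z\langle A,\xi\rangle=\langle C,\xi|_C\rangle$ in $\HH_*(Z)$.
\end{lemma}

\begin{proof}
Let $V=h^{-1}(U)$ and let $i\colon C\to V$ be the inclusion. By transversality, $h^*\tau$ is the Thom class of $C$ in $A$. Hence $h^*\tau\cap[A]=i_*[C]$ in $\HH_*(V)$, where $[A]$ is read in $\HH_*(V,V\smallsetminus C)$, see \cite[Section VI.11]{Br}. Naturality of the cap product gives
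$$\iota_Z\langle A,\xi\rangle=r_*h_*\big(\xi|_V\cap(h^*\tau\cap[A])\big)=(r\circ h\circ i)_*(\xi|_C\cap[C]),$$
and $r\circ h\circ i=h|_C$.
\end{proof}

\section{Geodesics in symmetric spaces}\label{sec_geo}

This section computes the index and nullity of a closed geodesic. From now on $M$ is a compact connected symmetric space, and $G$ is the identity component of its isometry group. This group is compact and acts transitively.

Let $c\colon\RR\to M$ be a geodesic of period $1$, possibly constant. Let $K$ be the stabilizer of $c(0)$, let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the Cartan decomposition, and let $X=\dot c(0)\in\mathfrak m$. By \cite[Chapter IV]{He} we have $[\mathfrak m,\mathfrak m]\subseteq\mathfrak k$ and $c(t)=\exp(tX)c(0)$, the curvature tensor is parallel, and $R(v,X)X=-[[v,X],X]$ for $v\in\mathfrak m$.

Denote by $K_{c(t)}\subseteq K$ the subgroup fixing $c(t)$, and by $K_c\subseteq K$ the subgroup fixing $X$, that is, all of $c$. Put
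$$\Sigma_c=G\cdot c\cong G/K_c,\qquad \mu(t)=\dim K_{c(t)}/K_c.$$
The tangent space $T_c\Sigma_c$ consists of the restrictions to $c$ of Killing fields.

\begin{lemma}\label{lem_jacobi}
\leavevmode
\begin{enumerate}
\item For $t>0$, the Jacobi fields along $c$ which vanish at $0$ and $t$ lie in $T_c\Sigma_c$. They form a space of dimension $\mu(t)$.
\item The orbit $\Sigma_c$ is a non-degenerate critical manifold of $E$, of index $\ind(c)=\sum_{0<t<1}\mu(t)$.
\item If $\mu(1)=0$, then $K_c=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a parallel frame, such a field satisfies $J''+PJ=0$ with the constant symmetric operator $Pv=-[[v,X],X]$. The component of $J$ in $\ker P$ is an affine function with two zeros, so it vanishes. Thus $J'(0)\in\im P\subseteq[\mathfrak k,X]$, say $J'(0)=[\zeta,X]$ with $\zeta\in\mathfrak k$. The Killing field $\zeta$ has the same initial data along $c$ as $J$, and so restricts to $J$. The Killing fields vanishing at $c(0)$ and $c(t)$ form the Lie algebra of $K_{c(t)}$, and those vanishing along $c$ form that of $K_c$. This gives the dimension.

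(2) The kernel of the Hessian consists of the periodic Jacobi fields and contains $T_c\Sigma_c$. Since $G$ is transitive, each vector in $T_c\Lambda$ differs from a vector in $T_c\Sigma_c$ by a field vanishing at $0$ and $1$. By (1), the kernel is therefore equal to $T_c\Sigma_c$. It also follows that the index can be computed on fields vanishing at $0$ and $1$. There it is the number of interior conjugate points counted with multiplicity, by the Morse index theorem \cite[Theorem 15.1]{Mi}.

(3) As $K_{c(1)}=K$, the assumption says $[\mathfrak k,X]=0$, and hence $\ad_X^2=0$. Since $G$ is compact, $\ad_X$ is semisimple, so $\ad_X=0$. Since $G$ is connected, it fixes $X$.
\end{proof}

\section{Ziller's cycles}\label{sec_cycles}

We now define the cycles and make the first use of Lemma \ref{lem_int}. Let $t_1<\dots<t_l$ be the \textit{conjugate times} of $c$, that is, the $t\in(0,1)$ with $\mu(t)>0$. Put $t_0=0$ and $t_{l+1}=1$, and define
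$$\Gamma_c=\big\{(c_0,\dots,c_l)\in(\Sigma_c)^{l+1}\ \big|\ c_{i-1}(0)=c_i(0)\ \text{and}\ c_{i-1}(t_i)=c_i(t_i)\ \text{for}\ 1\leq i\leq l\big\}.$$
The map $p_c$ sends a list to its first entry. The map $f_c$ sends it to the loop which agrees with $c_i$ on $[t_i,t_{i+1}]$. We identify $\Sigma_c$ with the set of lists whose entries are all equal, so that $p_c$ is a retraction.

If $c_{i-1}=gc$, the admissible next entries are the geodesics $gkc$ with $k\in K_{c(t_i)}$. Therefore $[g,k_1,\dots,k_l]\mapsto(gc,\,gk_1c,\,\dots,\,gk_1\cdots k_lc)$ identifies
$$G\times_{K_c}K_{c(t_1)}\times_{K_c}\dots\times_{K_c}K_{c(t_l)}/K_c$$
with $\Gamma_c$. This is the manifold used in \cite{Zi} and \cite{KS}, and $p_c$ and $f_c$ are the maps used there. It is an iterated bundle over $\Sigma_c$ with fibres $K_{c(t_i)}/K_c$. So $\Gamma_c$ is a closed manifold, and Lemma \ref{lem_jacobi}(2) gives
\begin{equation}\label{eq_dim}
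\dim\Gamma_c=\dim\Sigma_c+\ind(c).
\end{equation}

Geodesics and Jacobi fields are determined by their restrictions to an interval. Hence $f_c$ is an embedding, and we regard $\Gamma_c$ as a subset of $\Lambda$. All loops in $\Gamma_c$ have energy $E(c)$, and those outside $\Sigma_c$ have a corner. By the definition of the Gysin map,
\begin{equation}\label{eq_phi}
\Phi_c(\alpha\cap[\Sigma_c])=\langle\Gamma_c,p_c^*\alpha\rangle\quad\text{for }\alpha\in\HH^*(\Sigma_c),\qquad\Theta_c=\langle\Gamma_c,1\rangle.
\end{equation}

\begin{prop}\label{prop_nonzero}
\leavevmode
\begin{enumerate}
\item If $\xi\in\HH^*(\Gamma_c)$ has non-zero restriction to $\Sigma_c$, then $\langle\Gamma_c,\xi\rangle\neq0$ in $\HH_*(\Lambda)$.
\item The maps $\Phi_c$, one for each critical manifold, give an isomorphism $\bigoplus\HH_*(\Sigma_c)\to\HH_*(\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $b>0$. The closed geodesics of energy at most $b$ form a compact set, in which every orbit is open by non-degeneracy. So there are finitely many orbits $\Sigma_1,\dots,\Sigma_N$ of energy less than $b$. Number them by non-decreasing energy, and let $\lambda_j$, $\Gamma_j$ and $\Phi_j$ be the index, the cycle and the map belonging to $\Sigma_j$.

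We recall two standard constructions. Take a sufficiently fine subdivision of $[0,1]$ containing the conjugate times of all these orbits. Let $B$ be the space of loops of energy less than $b$ which are geodesic between consecutive subdivision points. It contains every $\Gamma_j$. It is a finite-dimensional manifold and a deformation retract of $\{E<b\}$, and $E\colon B\to[0,b)$ is proper, with unchanged critical points, indices and nullities. See \cite[\S16]{Mi}, and \cite{Bo} for free loops.

Next, let $S_j\subseteq B$ be the stable manifold of $\Sigma_j$ for the negative gradient flow. The $S_j$ partition $B$, and $B_j=S_1\cup\dots\cup S_j$ is open. The set $S_j$ is a submanifold of codimension $\lambda_j$ which is closed in $B_j$, and $\Sigma_j\hookrightarrow S_j$ is a homotopy equivalence. Along $\Sigma_j$, the tangent space of $S_j$ is the sum of the eigenspaces of the Hessian with non-negative eigenvalues. See \cite[Section 1]{AB} and \cite{AuB}.

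We claim that \emph{$\Gamma_j$ lies in $B_j$ and meets $S_j$ transversally, exactly in $\Sigma_j$}. A loop in $\Gamma_j\smallsetminus\Sigma_j$ has the same energy as $\Sigma_j$ but is not critical. It therefore flows to a lower level and lies in $B_{j-1}$. Now consider the Hessian $Q$ at a point of $\Sigma_j$. It vanishes on $T\Gamma_j$, because $E$ is constant on $\Gamma_j$. On $TS_j$, we have $Q(v,v)=0$ only for $v\in T\Sigma_j$. Hence $T\Gamma_j\cap TS_j=T\Sigma_j$. By \eqref{eq_dim} this subspace has codimension $\lambda_j$ in $T\Gamma_j$, and the claim follows.

Lemma \ref{lem_int}, with $Y=B_j$ and $Z=S_j$, now gives
\begin{equation}\label{eq_leading}
\iota_{S_j}\langle\Gamma_j,\xi\rangle=\xi|_{\Sigma_j}\cap[\Sigma_j]\quad\text{in }\HH_*(S_j)\cong\HH_*(\Sigma_j).
\end{equation}
In particular $\iota_{S_j}\circ\Phi_j$ is the identity. So the long exact sequence of $(B_j,B_{j-1})$ breaks into short exact sequences
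$$0\longrightarrow\HH_*(B_{j-1})\longrightarrow\HH_*(B_j)\xrightarrow{\ \iota_{S_j}\ }\HH_{*-\lambda_j}(\Sigma_j)\longrightarrow0,$$
which are split by $\Phi_j$. Thus each $\HH_*(B_j)$ injects into $\HH_*(B)$, and the $\Phi_j$ identify $\HH_*(B)$ with $\bigoplus_j\HH_*(\Sigma_j)$. Together with \eqref{eq_leading} and Poincar\'e duality, this proves both statements for $\{E<b\}$. Every singular chain of $\Lambda$ lies in such a sublevel set, so they hold for $\Lambda$.
\end{proof}

\section{The Chas-Sullivan product on symmetric spaces}\label{sec_product}

In this section we make the second use of Lemma \ref{lem_int} and obtain the main theorem. Write $c^m(t)=c(mt)$, and identify $\Sigma_{c^m}$ with $\Sigma_c$ by $gc^m\mapsto gc$. Fibre products over $M$ are taken with respect to the basepoint maps.

\begin{lemma}\label{lem_join}
For $m,k\geq1$ there is a diffeomorphism $\Gamma_{c^m}\times_M\Gamma_{c^k}\cong\Gamma_{c^{m+k}}$. Under it, $f_{c^{m+k}}$ is concatenation at time $m/(m+k)$, and $p_{c^{m+k}}$ is $p_{c^m}$ applied to the first factor.
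\end{lemma}

\begin{proof}
Measure time along $c^m$ in the parameter of $c$. Then $\Gamma_{c^m}$ consists of lists in $\Sigma_c$, with one pair of conditions $c_{i-1}(0)=c_i(0)$, $c_{i-1}(t)=c_i(t)$ for each $t\in(0,m)$ with $\mu(t)>0$. These conditions and $\mu(t)$ depend only on $t$ modulo $1$.

If $\mu(1)>0$, cut a list in $\Gamma_{c^{m+k}}$ at the time $t=m$. The two parts are lists in $\Gamma_{c^m}$ and $\Gamma_{c^k}$, and the condition at $t=m$ says precisely that their basepoints agree. If $\mu(1)=0$, then $K_c=K$ by Lemma \ref{lem_jacobi}(3). There are then no conjugate times, and all the manifolds in question are $\Sigma_c\cong M$. In both cases the descriptions of $f$ and $p$ are immediate.
\end{proof}

\begin{theorem}\label{thm_main}
Let $c$ be a closed geodesic in a compact symmetric space $M$, and let $m,k\geq1$.
\begin{enumerate}
\item The map $\Phi_{c^m}$ is injective, and $\Phi_{c^m}(a)\wedge\Theta_{c^k}=\Phi_{c^{m+k}}(a)$ for all $a\in\HH_*(\Sigma_c)$.
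\item We have $\Theta_{c^m}\wedge\Theta_{c^k}=\Theta_{c^{m+k}}$, the class $\Theta_c$ is non-nilpotent, and multiplication by $\Theta_c$ is an isomorphism $\im\Phi_{c^m}\to\im\Phi_{c^{m+1}}$.
\item If $M$ has rank at least two, there are infinitely many critical manifolds of prime closed geodesics, and their classes $\Theta$ are linearly independent.
\item The Chas-Sullivan algebra of a closed manifold homotopy equivalent to $M$ contains classes with the same algebraic properties.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Injectivity is part of Proposition \ref{prop_nonzero}. The basepoint map of each cycle is $G$-equivariant, hence a submersion onto $M$. So $\Gamma_{c^m}\times\Gamma_{c^k}$ is transverse to the figure-eight space, which it meets in $\Gamma_{c^m}\times_M\Gamma_{c^k}$. Lemmas \ref{lem_int} and \ref{lem_join} give
\begin{equation}\label{eq_product}
\langle\Gamma_{c^m},\xi\rangle\wedge\langle\Gamma_{c^k},\eta\rangle=\big\langle\Gamma_{c^{m+k}},\,(\xi\times\eta)|_{\Gamma_{c^{m+k}}}\big\rangle
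\end{equation}
for all cohomology classes $\xi$ and $\eta$. Write $a=\alpha\cap[\Sigma_c]$ and take $\xi=p_{c^m}^*\alpha$, $\eta=1$. Then $\xi\times\eta$ restricts to $p_{c^{m+k}}^*\alpha$, and the formula follows from \eqref{eq_phi}.

(2) The case $a=[\Sigma_c]$ of (1) is the first identity. So the $m$-th power of $\Theta_c$ is $\Phi_{c^m}[\Sigma_c]\neq0$. By the case $k=1$, multiplication by $\Theta_c$ on $\im\Phi_{c^m}$ is the isomorphism $\Phi_{c^{m+1}}\circ\Phi_{c^m}^{-1}$.

(3) A compact symmetric space of rank $r$ contains an embedded totally geodesic flat torus $\RR^r/L$. If $v_1,\dots,v_r$ is a basis of $L$, the primitive vectors $v_1+jv_2$, $j\in\ZZ$, give prime closed geodesics of unbounded length. These lie in infinitely many orbits, and Proposition \ref{prop_nonzero}(2) gives the independence.

(4) A homotopy equivalence of closed manifolds induces an isomorphism of mod $2$ Chas-Sullivan algebras, see \cite{CKS}.
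\end{proof}

\begin{remark}
We also recover \cite[Theorem 5.5]{KS}, which says that $\Phi_{c^m}(a)\wedge\Phi_{c^k}(a')\neq0$ whenever $a$ and $a'$ have non-zero intersection product in $\Sigma_c$. Let $\alpha$ and $\alpha'$ be their Poincar\'e duals. The class $p_{c^m}^*\alpha\times p_{c^k}^*\alpha'$ restricts to $\alpha\cup\alpha'\neq0$ on $\Sigma_c\subseteq\Gamma_{c^{m+k}}$. Now apply \eqref{eq_product} and Proposition \ref{prop_nonzero}(1).
\end{remark}

\section{Triviality of the coproduct in higher rank}\label{sec_coproduct}

This last section reproves Corollary 6.4(1), Proposition 6.9 and Theorem 7.3 of \cite{KS} with $\ZZ_2$-coefficients. As in that paper, and in \cite{St} for Lie groups, we represent classes by loops which do not return to their basepoint.

Let $I=[0,1]$ and $U_\epsilon=\{(\gamma,s)\in\Lambda\times I\mid d(\gamma(0),\gamma(s))<\epsilon\}$. To form the coproduct of $x\in\HH_*(\Lambda,M)$, one first caps $x\times[I]$ with the pull-back of the Thom class of the diagonal under $(\gamma,s)\mapsto(\gamma(0),\gamma(s))$. This gives a class in $\HH_*(U_\epsilon,\Lambda\times\partial I\cup M\times I)$, whose loops are then cut at time $s$. The result is independent of the small number $\epsilon$, see \cite{HW}. The based coproduct on $\HH_*(\Omega_oM,o)$ is defined in the same way.

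Call a map $h\colon A\to\Lambda$ \textit{non-returning} if, for all small $\epsilon$, the preimage of $U_\epsilon$ in $A\times I$ has the form $A\times\big([0,\delta)\cup(\delta',1]\big)$ with $0<\delta<\delta'<1$. This set has zero homology relative to $A\times\partial I$. By naturality of the cap product, the coproduct then vanishes on the image of $h_*$. The same holds for the based coproduct if $h$ maps to $\Omega_oM$. This is a special case of the vanishing criterion of Hingston and Wahl \cite{HW}.

\begin{theorem}
Let $M$ be a compact symmetric space of rank $r\geq2$. Then the based coproduct is trivial, and the coproduct of $\Phi_c[\mathrm{pt}]$ vanishes for every closed geodesic $c$.
\end{theorem}

\begin{proof}
Fix $q\in M$ with stabilizer $K$. Every geodesic loop $c$ at $q$ is a closed geodesic, since $c(t+1)=\exp(tX)c(1)=c(t)$. By Lemma \ref{lem_jacobi}(1) and the Morse index theorem, $K\cdot c$ is a non-degenerate critical manifold of index $\ind(c)$ in $\Omega_qM$. It has codimension $\ind(c)$ in $\Gamma_c^q=\Gamma_c\cap\Omega_qM$. So the proof of Proposition \ref{prop_nonzero} applies to $\Omega_qM$, and shows that the images of the groups $\HH_*(\Gamma_c^q)$ span $\HH_*(\Omega_qM)$.

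The loops of $\Gamma_c^q$ run in the compact set $K\cdot c(\RR)$, a smooth image of $K/K_c\times\RR$. Let $\mathfrak a\subseteq\mathfrak m$ be a maximal abelian subspace containing $X$. It is orthogonal to $[\mathfrak k,X]$ for any invariant inner product on $\mathfrak g$. Hence $\dim K/K_c\leq n-r\leq n-2$, and $K\cdot c(\RR)$ has measure zero. There are only countably many orbits, so some point $o$ lies in none of these sets.

Conjugation by a shortest geodesic from $o$ to $q$ is a homotopy equivalence $\Omega_qM\to\Omega_oM$, and its restriction to each $\Gamma_c^q$ is non-returning. This proves the first claim at $o$, and by homogeneity at every basepoint. The class $\Phi_c[\mathrm{pt}]$ is carried by a fibre of $p_c$, which we may take inside $\Gamma_c^q$. Conjugation is homotopic to the inclusion as a map to $\Lambda$, so the second claim follows too.
\end{proof}

\begin{theorem}
Let $M=M'\times M''$ be a product of compact symmetric spaces, and let $c=(c',c'')$ be a closed geodesic with $c'$ and $c''$ non-constant. Then the coproduct vanishes on the image of $\HH_*(\Gamma_c)$.
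\end{theorem}

\begin{proof}
The group $G$ is the product of the corresponding groups of the factors. So every $(\gamma',\gamma'')\in\Gamma_c$ satisfies $d(\gamma'(0),\gamma'(s))=d(c'(0),c'(s))$ for all $s$, and likewise for $\gamma''$. Each of $c'$ and $c''$ returns to its basepoint finitely often. Choose an increasing diffeomorphism $\varphi$ of $I$ such that $c'\circ\varphi$ and $c''$ have no common return time in $(0,1)$. Then $(\gamma',\gamma'')\mapsto(\gamma'\circ\varphi,\gamma'')$ is non-returning and homotopic to $f_c$.
\end{proof}

\end{document}
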